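# Learning to Persuade from Below: A Short Proof of the Regret Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform that does not know the distribution of the states it observes must learn it while keeping its recommendations worth following. Zu, Iyer, and Xu showed that their Robustness Against Ignorance algorithm does so with $O(\sqrt{T\log T})$ regret over $T$ periods. We give a short, self-contained proof of this theorem for the same algorithm and parameters. The main step is one explicit signaling mechanism, designed for the coordinatewise minimum of the candidate distributions. It is persuasive and nearly optimal under every candidate at once, so the regret bound follows from a direct comparison. The proof also improves the theorem. The factor $20/(p_0^2D)$ becomes $2n/(p_0D)$, where $n$ is the number of states, $p_0\le 1/n$ bounds their probabilities from below, and $D$ measures the regularity of the receiver's preferences.

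**Key words:** persuasion, robustness, no-regret learning, unknown prior

## 1. Introduction

An online platform that recommends content from a new creator faces two problems. Its users will follow only recommendations that serve their own interests, and which recommendations do so depends on a quality distribution that the platform has yet to learn. Zu, Iyer, and Xu (2025) model this situation as repeated persuasion with an unknown state distribution. Their algorithm, $\mathfrak{Rai}$, keeps a confidence set for the distribution and uses only mechanisms that are persuasive throughout that set. Their main theorem bounds the resulting regret by $O(\sqrt{T\log T})$ with high probability. This paper gives a simpler proof of that theorem.

### 1.1. Contribution and regret characterization

The difficulty is to show that persuasiveness over a small set of distributions costs the sender little. The original proof works with posterior beliefs. It perturbs the optimal posteriors and restores their mean by extending a line to the boundary of the simplex. It then implements the result with additional signals, and estimates how Bayes' rule responds to a change of prior. The resulting bound is applied twice, at the true and at the empirical distribution. This calls for a continuity bound on the optimal value and a lower bound on the empirical probabilities.

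We replace these steps with one observation: every candidate distribution equals a common lower envelope plus a small *nonnegative* surplus. We design a mechanism for the envelope, with enough slack to absorb any surplus. Because the surplus is nonnegative, it cannot lower the sender's payoff either. Checking the mechanism takes a row sum, a column sum, and one identity (Proposition 1). The regret in each period then takes one line (Theorem 2).

The complete proof consists of Appendices A, B.1, and C. Its only outside ingredients are the inequalities of McDiarmid and Azuma–Hoeffding. As a supplement, Proposition 2 shows that the loss of our mechanism has the best possible order.

### 1.2. Literature Survey

**Learning to persuade.** The model, the algorithm, and the regularity conditions are due to Zu et al. (2025), who build on Kamenica and Gentzkow (2011). We keep two ideas from their construction: reinforcing each recommendation with a belief at which it is safely optimal, and spending leftover probability on full information. Our bound on the mean estimation error and our final martingale step are also theirs. Wu et al. (2022) extend their approach to Markovian environments.

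**Robust persuasion.** Li and Lin (2025, Lemma 1) make an arbitrary persuasive mechanism robust to errors of size $\epsilon$ in the prior, at a loss of $6\epsilon/(p_0^2D)$. Their proof follows the posterior-based route described above, as does that of Dütting et al. (2025). The loss in Li and Lin (2026) has the same order. For approximately optimizing receivers and a known prior, Chen and Lin (2023) simply mix a mechanism with full information. Their argument requires every action to be uniquely optimal in some state, which is not assumed here. We are not aware of an earlier use of the lower envelope for this problem.

**Safe online learning.** Moving an optimal solution toward a strictly feasible point, so that it satisfies conservative constraints, is a standard device (e.g., Pacchiano et al. 2021). Our mechanism is in this spirit. Using bounded differences to control an empirical distribution is also standard (e.g., Canonne 2020). Here it replaces the Banach-space inequality in the original proof.

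## 2. Model

Let $\Omega$ be a set of $n\ge2$ states and $A$ a finite set of actions. The receivers' utility is $u:\Omega\times A\to\mathbb R$, and the sender's is $v:\Omega\times A\to[0,1]$. In each period $t\in[T]=\{0,\dots,T-1\}$, the sender sees a state $\omega_t$ and recommends an action $a_t$ to a new receiver. The states are independent draws from an unknown distribution $\mu^*$, which belongs to a known set $\mathcal B_0\subseteq\Delta(\Omega)$.

Products of vectors in $\mathbb R^\Omega$, and inequalities between them, are coordinatewise. We write $e_\omega$ for the point mass at $\omega$, and $\mathsf B_1(\mu,\epsilon)=\{\nu\in\Delta(\Omega):\|\nu-\mu\|_1\le\epsilon\}$. For distributions $\nu,\nu'$ and any $f:\Omega\to[0,1]$, replacing $f$ by $f-\frac12$ shows that

$$
\Big|\sum_\omega(\nu(\omega)-\nu'(\omega))f(\omega)\Big|\le\tfrac12\|\nu-\nu'\|_1. \tag{1}
$$

### 2.1. Benchmark: Known Distribution

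A *signaling mechanism* $\sigma$ recommends $a$ in state $\omega$ with probability $\sigma(\omega,a)$. Write $\sigma_a=\sigma(\cdot,a)$, and define the convex cone

$$
K_a=\Big\{x\in\mathbb R^\Omega:\ \sum_\omega x(\omega)\big(u(\omega,a)-u(\omega,a')\big)\ge0\ \text{ for all }a'\in A\Big\}.
$$

The mechanism is *persuasive* under $\nu$ if $\nu\sigma_a\in K_a$ for every $a$. This says that a receiver with prior $\nu$ is willing to obey each recommendation. Let $\mathsf{Pers}(\nu)$ be the set of such mechanisms, and let $\mathsf{Pers}(\mathcal B)=\bigcap_{\nu\in\mathcal B}\mathsf{Pers}(\nu)$. The *full-information* mechanism recommends a receiver-optimal action in each state, and is persuasive under every $\nu$.

The sender's expected payoff and its optimum are

$$
V(\nu,\sigma)=\sum_{\omega,a}\nu(\omega)\sigma(\omega,a)v(\omega,a),
\qquad
\mathsf{OPT}(\nu)=\max_{\sigma\in\mathsf{Pers}(\nu)}V(\nu,\sigma).
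$$

### 2.2. Persuasiveness and Regret: Unknown Distribution

An algorithm selects a mechanism $\sigma^t$ from the history before period $t$, and draws $a_t$ from $\sigma^t(\omega_t,\cdot)$. It is *$\beta$-robustly persuasive* if there are history-dependent sets $\mathcal C_t\subseteq\mathcal B_0$ such that $\sigma^t\in\mathsf{Pers}(\mathcal C_t)$ for every $t$, and $\mathbf P(\mu^*\in\bigcap_t\mathcal C_t)\ge1-\beta$ for every $\mu^*\in\mathcal B_0$. As in Zu et al. (2025), receivers follow the recommendations of such an algorithm, and its regret is

$$
\mathsf{Reg}(T)=T\cdot\mathsf{OPT}(\mu^*)-\sum_{t\in[T]}v(\omega_t,a_t).
$$

## 3. The $\mathfrak{Rai}$ Algorithm

Fix $\Phi>0$ and any $\gamma_0\in\mathcal B_0$. For $t\ge1$, let $\gamma_t$ be the empirical distribution of $\omega_0,\dots,\omega_{t-1}$, and set

$$
\epsilon_t=\min\Big\{\sqrt{n/t}\,\big(1+\sqrt{\Phi\log T}\big),\,2\Big\},
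\qquad
\mathcal B_t=\mathsf B_1(\gamma_t,\epsilon_t).
$$

In period $t$, the algorithm uses any

$$
\sigma^t\in\arg\max\{V(\gamma_t,\sigma):\sigma\in\mathsf{Pers}(\mathcal B_t)\}.
$$

Let $\mathcal E$ be the event that $\mu^*\in\mathcal B_t$ for all $t\in[T]$.

**Theorem 1.** *For every $\mu^*\in\mathcal B_0$, we have $\mathbf P(\mathcal E)\ge1-T^{1-\Phi n/2}$. Hence $\mathfrak{Rai}$ is $\beta$-robustly persuasive with $\beta=T^{1-\Phi n/2}$.*

Since $n/2\ge3\sqrt n/56$, this implies the guarantee $\beta\le T^{1-3\Phi\sqrt n/56}$ of Zu et al. (2025, Theorem 1). The proof, in Appendix A, rests on the fact that one sample has little effect on $\gamma_t$.

## 4. Cost of Robust Persuasion

We next consider a single period, under the conditions of Zu et al. (2025).

**Assumption 1 (Regularity Conditions).** *There are constants $D\in(0,2]$ and $p_0>0$ such that:*

1. *for each $a\in A$, some $\eta_a\in\Delta(\Omega)$ satisfies $\mathsf B_1(\eta_a,D)\subseteq K_a$;*
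2. *every $\mu\in\mathcal B_0$ satisfies $\min_\omega\mu(\omega)\ge p_0$.*

Requiring $D\le2$ excludes no instance, because a ball of radius $2$ is already the whole simplex.

**Proposition 1.** *Suppose Assumption 1 holds, and let $\mu\in\mathcal B_0$. Let $\mathcal B\subseteq\Delta(\Omega)$ contain $\mu$ and satisfy $\|\nu-\nu'\|_\infty\le\epsilon$ for all $\nu,\nu'\in\mathcal B$. Then there is a mechanism $\widehat\sigma\in\mathsf{Pers}(\mathcal B)$ with*

$$
V(\nu,\widehat\sigma)\ \ge\ \mathsf{OPT}(\mu)-\frac{2n\epsilon}{p_0D}\qquad\text{for every }\nu\in\mathcal B.
$$

The proof writes each $\nu\in\mathcal B$ as $\ell+(\nu-\ell)$, where $\ell$ is the lower envelope of $\mathcal B$. We arrange for $\ell$ alone to generate a slightly shrunken copy of the optimal joint distribution of states and actions, along with a small multiple of $\eta_a$ for each action $a$. That multiple keeps $a$ optimal when the surplus $\nu-\ell$ is added. Appendix B.1 gives the details.

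By (1) applied to indicator functions, a ball $\mathsf B_1(\gamma,\epsilon)$ meets the diameter condition. Thus the *cost of robust persuasion*,

$$
\mathsf{Gap}(\mu,\mathcal B)=\mathsf{OPT}(\mu)-\max_{\sigma\in\mathsf{Pers}(\mathcal B)}V(\mu,\sigma),
$$

satisfies $\mathsf{Gap}(\mu,\mathsf B_1(\mu,\epsilon))\le2n\epsilon/(p_0D)$. As $np_0\le1$, this improves on the original bound $4\epsilon/(p_0^2D)$. The next result, which the regret analysis does not use, shows that the new bound is tight up to a constant.

**Proposition 2.** *For every odd $n\ge3$, $p_0\in(0,1/n]$, and $D\in(0,1/8]$, there are an instance satisfying Assumption 1 and a distribution $\mu\in\mathcal B_0$ such that*

$$
\mathsf{Gap}(\mu,\mathsf B_1(\mu,\epsilon))\ge\frac{n\epsilon}{40\,p_0D}\qquad\text{for all }0\le\epsilon\le p_0D/n.
$$

The instance, given in Appendix B.2, adapts the narrow best-response regions in the three-state example of Zu et al. (2025). We make many such regions compete for the probability of a single state.

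## 5. Regret Analysis

We can now state the main theorem.

**Theorem 2.** *Suppose Assumption 1 holds. For every $\Phi>0$ and $\mu^*\in\mathcal B_0$, with probability at least $1-T^{1-\Phi n/2}-T^{-8\Phi n}$, the $\mathfrak{Rai}$ algorithm satisfies*

$$
\mathsf{Reg}(T)\le2\Big(\frac{2n}{p_0D}+1\Big)\Big(1+\sqrt{nT}\,\big(1+2\sqrt{\Phi\log T}\big)\Big).
$$

Theorem 2 of Zu et al. (2025) is this statement with $20/(p_0^2D)$ in place of $2n/(p_0D)$, and $T^{1-3\Phi\sqrt n/56}$ in place of $T^{1-\Phi n/2}$. Both replacements weaken it, so their theorem follows with its original constants.

The proof, in Appendix C, applies Proposition 1 to the set $\mathcal B_t$ with $\mu=\mu^*$. This yields a mechanism that is feasible for the algorithm and whose *empirical* payoff is nearly the *true* optimum. The algorithm maximizes empirical payoff, so its own choice does at least as well.

## 6. Conclusion

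Designing for the lower envelope of the confidence set reduces the analysis of $\mathfrak{Rai}$ to one linear construction and two textbook concentration inequalities. It also bears on a question left open by Zu et al. (2025), namely the correct dependence of the regret on $p_0$. Their Theorem 3, which we do not reprove, gives a lower bound of order $\sqrt T/(p_0D)$ on a three-state instance. For a fixed number of states, Theorem 2 has this order up to a factor of $\sqrt{\log T}$. We do not determine the optimal dependence of the regret on $n$.

## Appendix A. Proofs from Section 3

We use the following inequality of McDiarmid (1989). Let $F$ be a function of $t$ independent random variables, and suppose that changing any one of them changes $F$ by at most $b$. Then $\mathbf P(F>\mathbf EF+z)\le\exp(-2z^2/(tb^2))$ for all $z\ge0$.

*Proof of Theorem 1.* Fix $t\ge1$ and let $F=\|\gamma_t-\mu^*\|_1$. Each $\gamma_t(\omega)$ has mean $\mu^*(\omega)$ and variance at most $\mu^*(\omega)/t$. By Cauchy–Schwarz,

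$$
\mathbf EF\le\sum_\omega\sqrt{\mu^*(\omega)/t}\le\sqrt{n/t}.
$$

Apply McDiarmid's inequality with $b=2/t$ and $z=\sqrt{n\Phi\log T/t}$. Since $F\le2$ always, we get $\mathbf P(F>\epsilon_t)\le T^{-\Phi n/2}$. A union bound over $1\le t<T$ proves the first claim. For the second, take $\mathcal C_t=\mathcal B_t\cap\mathcal B_0$. ∎

## Appendix B. Proofs from Section 4

### B.1. Proof of Proposition 1

The first regularity condition implies that

$$
b\,\eta_a+y\in K_a\qquad\text{whenever }y\in\mathbb R^\Omega_{\ge0}\text{ and }b\ge(2/D-1)\|y\|_1. \tag{2}
$$

Indeed, unless this vector is zero, normalizing it gives a distribution within $\ell_1$-distance $2\|y\|_1/(b+\|y\|_1)\le D$ of $\eta_a$.

Put $c=(2/D-1)\epsilon$ and $\lambda=2n\epsilon/(p_0D)$, so that $\lambda p_0\ge nc+\epsilon$. If $\lambda\ge1$, the full-information mechanism suffices. So assume $\lambda<1$, which gives $\epsilon<p_0$. Let $\ell(\omega)=\inf_{\nu\in\mathcal B}\nu(\omega)$. Then $0\le\nu-\ell\le\epsilon$ for all $\nu\in\mathcal B$, and in particular

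$$
\ell\ \ge\ \mu-\epsilon\ \ge\ (1-\epsilon/p_0)\,\mu\ \ge\ p_0-\epsilon\ >\ 0.
$$

**The mechanism.** Let $\sigma$ attain $\mathsf{OPT}(\mu)$, and let $m_a=\sum_\omega\sigma(\omega,a)$, so that $\sum_am_a=n$. Define

$$
s(\omega,a):=\frac{(1-\lambda)\mu(\omega)\sigma(\omega,a)+c\,m_a\eta_a(\omega)}{\ell(\omega)}
\ \le\ \frac{(1-\lambda)p_0\,\sigma(\omega,a)+c\,m_a\eta_a(\omega)}{p_0-\epsilon}.
$$

Sum this inequality over $a$, and separately over $\omega$. Using $\lambda p_0\ge nc+\epsilon$, we obtain

$$
\sum_as(\omega,a)\le\frac{(1-\lambda)p_0+nc}{p_0-\epsilon}\le1,
\qquad
\sum_\omega s(\omega,a)\le\frac{(1-\lambda)p_0+c}{p_0-\epsilon}\,m_a\le m_a. \tag{3}
$$

By the first bound, we can complete $s$ to a mechanism $\widehat\sigma$ by giving the remaining probability in each state to an action that is receiver-optimal in that state.

**Persuasiveness.** For $\nu\in\mathcal B$ and $a\in A$, the definition of $s_a=s(\cdot,a)$ gives

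$$
\nu s_a=(1-\lambda)\,\mu\sigma_a+\big[\,c\,m_a\eta_a+(\nu-\ell)s_a\,\big]. \tag{4}
$$

The first term lies in $K_a$ because $\sigma\in\mathsf{Pers}(\mu)$. The vector $(\nu-\ell)s_a$ is nonnegative and has $\ell_1$-norm at most $\epsilon m_a$ by (3), so the bracket lies in $K_a$ by (2). Completing $s$ adds to $\nu s_a$ only nonnegative multiples of point masses $e_\omega\in K_a$. Since $K_a$ is a convex cone, $\nu\widehat\sigma_a\in K_a$.

**Payoff.** By (4), $\nu\widehat\sigma_a\ge(1-\lambda)\mu\sigma_a$ for every $a$. Since $0\le v\le1$, it follows that $V(\nu,\widehat\sigma)\ge(1-\lambda)\mathsf{OPT}(\mu)\ge\mathsf{OPT}(\mu)-\lambda$. ∎

### B.2. Proof of Proposition 2

Write $n=2k+1$, $\delta=8D\le1$, $\theta=p_0/(1-p_0)\le\frac12$, and $q=(1-p_0)/(2k)\ge p_0$. Note that $2q\theta=p_0/k$. The states are $0$ and $i^+,i^-$ for $i=1,\dots,k$. Set $\mu(0)=p_0$, $\mu(i^\pm)=q$, and $\mathcal B_0=\{\nu:\min_\omega\nu(\omega)\ge p_0\}$. The receiver has two kinds of actions:

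- For each $\omega\ne0$, the guess $g_\omega$ pays $2$ in state $\omega$ and $0$ elsewhere.
- For each $i$, the hedge $h_i$ pays $\delta$ in state $0$, pays $1-\delta\theta$ in states $i^\pm$, and pays $0$ elsewhere.

The sender earns $1$ when $h_i$ is taken in state $i^+$ or $i^-$, and $0$ otherwise.

**Regularity.** Receiver utilities lie in $[0,2]$. So an action that beats all others by $\delta/4=2D$ at some belief is optimal throughout the ball of radius $D$ around that belief. The guess $g_\omega$ has this margin at $e_\omega$. The hedge $h_i$ has it at $\frac12e_0+\frac14e_{i^+}+\frac14e_{i^-}$, where it earns at least $\frac12+\frac\delta4$ and every other action earns at most $\frac12$.

**Known distribution.** Recommend $h_i$ in states $i^\pm$, and a uniformly random hedge in state $0$. Against the resulting vector $\frac{p_0}{k}e_0+qe_{i^+}+qe_{i^-}$, the hedge $h_i$ earns $2q$ and no action earns more. Hence $\mathsf{OPT}(\mu)\ge1-p_0$.

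**Robust mechanisms.** Let $\sigma\in\mathsf{Pers}(\mathsf B_1(\mu,\epsilon))$ and $z_i=\sigma(i^+,h_i)+\sigma(i^-,h_i)$. Under the distribution $\mu\pm\frac\epsilon2(e_{i^+}-e_{i^-})$, obeying $h_i$ must be at least as good as switching to $g_{i^\pm}$. Averaging these two constraints gives

$$
\delta p_0\,\sigma(0,h_i)+(1-\delta\theta)q\,z_i\ \ge\ (q+\epsilon/2)\,z_i,
$$

that is, $z_i\le2k\delta p_0\,\sigma(0,h_i)/(\delta p_0+k\epsilon)$. Summing over $i$ yields

$$
V(\mu,\sigma)=q\sum_iz_i\le(1-p_0)\frac{\delta p_0}{\delta p_0+k\epsilon}.
$$

Therefore

$$
\mathsf{Gap}(\mu,\mathsf B_1(\mu,\epsilon))\ge\frac{(1-p_0)\,k\epsilon}{8p_0D+k\epsilon}\ge\frac{n\epsilon}{40\,p_0D},
$$

where we used $1-p_0\ge\frac23$, $k\ge n/3$, and $k\epsilon\le p_0D/2$. ∎

## Appendix C. Proofs from Section 5

We use the Azuma–Hoeffding inequality in the following form (Cesa-Bianchi and Lugosi 2006, Lemma A.7). Let $X_0,\dots,X_{T-1}$ be martingale differences, each confined to an interval of length one determined by the past. Then $\mathbf P(\sum_tX_t>z)\le\exp(-2z^2/T)$ for all $z\ge0$.

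*Proof of Theorem 2.* Put $C=2n/(p_0D)$ and $L=\sqrt{\Phi\log T}$. Suppose $\mathcal E$ occurs, and fix $t\ge1$. Let $\widehat\sigma\in\mathsf{Pers}(\mathcal B_t)$ be given by Proposition 1 with $\mu=\mu^*$, $\mathcal B=\mathcal B_t$, and $\epsilon=\epsilon_t$. Then

$$
V(\mu^*,\sigma^t)+\tfrac12\epsilon_t\ \ge\ V(\gamma_t,\sigma^t)\ \ge\ V(\gamma_t,\widehat\sigma)\ \ge\ \mathsf{OPT}(\mu^*)-C\epsilon_t,
$$

by (1), the choice of $\sigma^t$, and $\gamma_t\in\mathcal B_t$, respectively. Period $0$ loses at most $1$, and $\sum_{t=1}^{T-1}\epsilon_t\le2\sqrt{nT}(1+L)$. Hence, on $\mathcal E$,

$$
\sum_{t\in[T]}\big(\mathsf{OPT}(\mu^*)-V(\mu^*,\sigma^t)\big)\le1+(2C+1)\sqrt{nT}\,(1+L).
$$

The regret is this sum plus $\sum_tX_t$, where $X_t=V(\mu^*,\sigma^t)-v(\omega_t,a_t)$. Given the history before period $t$, the variable $X_t$ has mean zero and lies in an interval of length one. So $\sum_tX_t\le2L\sqrt{nT}$ except with probability at most $e^{-8nL^2}=T^{-8\Phi n}$. By Theorem 1 and a union bound, with the stated probability,

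$$
\mathsf{Reg}(T)\le1+(2C+1)\sqrt{nT}\,(1+L)+2L\sqrt{nT}\le2(C+1)\big(1+\sqrt{nT}\,(1+2L)\big).\qquad∎
$$
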